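# Distance inside NC¹

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize TC⁰ in terms of constant-width circuits, answering the main open question of Allender, Datta, Karnaukhov, Pochuev, Roy and Shekhovstov. Our circuits are planar and skew, have polynomial size, and use only AND and OR gates. An input is accepted when the first of two output gates has a shorter proof than the second. Polylogarithmic genus gives the same class, whereas thickness two gives exactly NC¹. The main step is a constant-depth threshold reduction from weighted distance to reachability in every layered graph of constant width. We also show that, with ordinary acceptance, no condition on the graph of a circuit characterizes TC⁰, barring an unexpected collapse.

## 1. Introduction

The classes AC⁰ ⊂ ACC⁰ ⊆ TC⁰ ⊆ NC¹ are defined by limiting the depth of circuits. Three of them can also be described by limiting the width. Barrington [6] showed that constant width and polynomial size give NC¹. When negations are confined to the inputs, the power of such a circuit depends on how it can be drawn. Upward planar circuits give AC⁰ [8], and Hansen [12] proved that planar circuits give ACC⁰. The latter result holds even for nondeterministic branching programs, or equivalently for skew circuits [13]. Recently, Allender et al. [3] showed that polylogarithmic genus still gives ACC⁰, while thickness two gives NC¹.

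TC⁰ is missing from this picture, and a constant-width characterization of it is the main open problem of [3]. That paper also explains why the familiar approaches fail. The algebraic theory of regular languages passes directly from ACC⁰ to NC¹ [9]. Counting proof trees yields TC⁰ for circuits of constant depth [1], but counting paths is hard for NC¹ already in planar programs of width two [2, 16]. The closest positive result is in [2], where #AC⁰, and hence TC⁰, is obtained by counting paths in a family of bounded-width graphs designed for that purpose.

We show that planarity does characterize TC⁰, provided that proofs are minimized instead of counted. Give a circuit two output gates, *yes* and *no*, and accept if *yes* has the shorter proof. In the language of branching programs, the shortest computation decides. The model has no threshold gates and no weights. For skew circuits of constant width and polynomial size we obtain the last column of the following table.

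| Graph of the circuit | Ordinary acceptance | Shortest proof |
|---|---|---|
| upward planar | AC⁰ [7, 8] | TC⁰ |
| planar, or polylogarithmic genus | ACC⁰ [3, 12, 13] | TC⁰ |
| thickness two, or unrestricted | NC¹ [3, 6] | NC¹ |

The upper bounds are the substantial part. They follow from one theorem: in a layered graph of constant width, threshold circuits of constant depth can compute all distances, even for binary weights, if they may ask reachability questions about subgraphs. Thus shortest paths in constant-width planar layered graphs can be found in TC⁰. The corresponding reachability problem was studied in [7]. For earlier complexity bounds on min-plus computation with a constant number of registers, see [4, 5].

The proof shows that a stretch of the graph either carries a full system of disjoint shortest paths, or contains a vertex that can be deleted. This resembles the induction on tropical rank that Shitov [17] and Izhakian and Merlet [14] use to find semigroup identities. Loss of rank has also been used as a heuristic for parallel dynamic programming [15].

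Two further results explain the choice of model. Without skewness, planar circuits already accept all of NC¹ by shortest proof (Section 4). With ordinary acceptance, no restriction on the graph can work, unless Majority has subexponential ACC⁰ circuits or NC¹ collapses to TC⁰ infinitely often (Section 5).

## 2. Definitions and Preliminaries

All circuit families are nonuniform.

**Definition 1.** A *layered digraph* has nonempty layers $V_0,\dots,V_r$, and each edge leads from one layer to the next. Its *width* is $\max_i |V_i|$. A *circuit* is a layered digraph whose vertices of indegree zero are *input gates*, labeled by literals, and whose other vertices are AND and OR gates. It is *skew* if each AND gate has at most one predecessor that is not an input gate.

Input gates may occur in any layer, and literals may be repeated. Output gates lie in the last layer. A circuit is *upward planar* if its layers can be placed on successive parallel lines with all edges straight and noncrossing. Its *genus* is that of the underlying graph. Its *thickness* is the least number of planar graphs whose union is that graph.

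A *proof* of a gate on input $x$ is a tree, defined recursively. A true input gate is its own proof. An OR gate needs a proof of one predecessor, and an AND gate needs a proof of each predecessor. The *length* of a proof is its number of leaves.

**Definition 2.** Let $\pi_g(x)$ be the least length of a proof of $g$ on input $x$, or $\infty$ if there is none. A circuit with output gates *yes* and *no* accepts $x$ *by shortest proof* if $\pi_{yes}(x)<\pi_{no}(x)$.

Thus $\pi_g$ is $1$ at a true input gate and $\infty$ at a false one. OR gates take minima and AND gates take sums.

We use the following result, whose planar case is due to Hansen [12].

**Theorem 1** ([3]). *With ordinary acceptance, circuit families of constant width, polynomial size and polylogarithmic genus accept exactly the languages in ACC⁰.*

We write $\otimes$ for the min-plus product, $(X\otimes Y)(u,v)=\min_z\,(X(u,z)+Y(z,v))$. Comparison and iterated addition of binary integers are in TC⁰ [11], and hence so is this product for two matrices of polynomial size.

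For a fixed digraph $G$, the function $\mathrm{Reach}_G$ takes a set $F$ of edges of $G$, given as a bit vector. It returns the reflexive reachability relation of the subgraph formed by $F$.

## 3. Shortest Proofs Characterize TC⁰

**Theorem 2.** *The following are equivalent for a language $A$.*

1. *$A$ is in TC⁰.*
2. *$A$ is accepted by shortest proof by upward planar skew circuits of constant width and polynomial size.*
3. *$A$ is accepted by shortest proof by skew circuits of constant width, polynomial size and polylogarithmic genus.*

Clearly (2) implies (3). We begin with the easier of the other two implications.

**Proof that (1) implies (2).** A *module* for $f:\{0,1\}^n\to\mathbb N$ is an upward planar skew piece of circuit with two properties. Its first layer is a single *entry* gate and its last layer is a single *exit* gate. Moreover, $\pi_{exit}=\pi_{entry}+f(x)$, whichever gate is used as the entry. An OR gate with one predecessor copies a value, and so gives a module for $0$.

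Here is a module for $1+x_i$. The layer after the entry contains, in order, $\neg x_i$, a copy $g$ of the entry, and two occurrences of $x_i$. The next two layers compute
$$(\neg x_i\wedge g)\vee(g\wedge x_i\wedge x_i).$$
Omitting one occurrence of $x_i$ gives a module for $1$.

Modules for $f$ and $f'$ placed in series give a module for $f+f'$, with no increase in width. We can also place them side by side, pad the shorter one, feed both from one entry, and join their exits by an OR. This gives a module for $\min(f,f')$, and the widths add.

Now take a circuit for $A$ of constant depth and polynomial size, with majority and NOT gates. We write each of its gates as a difference $f-f'$ of functions that have modules. For a variable, $x_i=(1+x_i)-1$. The negation of $f-f'$ is $(f'+1)-f$. Suppose a gate tests whether at least $\theta\ge1$ of its inputs $f_j-f'_j$ equal $1$. With $S=\sum_j f_j$ and $S'=\sum_j f'_j$, its value is
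$$\min(S,\,S'+\theta)-\min(S,\,S'+\theta-1).$$
Each level of the circuit at most doubles the width of the modules and multiplies their length by a polynomial.

Let $f-f'$ represent the output. Place the two modules side by side, padded to equal length, and feed both from the gate $x_1\vee\neg x_1$. Let *yes* be the exit of the module for $f'$, and let *no* be the other exit. Then $x$ is accepted exactly when $f'(x)<f(x)$, that is, when $x\in A$. ∎

The implication from (3) to (1) rests on the following theorem, which makes no topological assumption.

**Theorem 3.** *Fix $w$. Let $G$ be a layered digraph of width at most $w$ with at most $N$ vertices. There is a circuit of constant depth and size $N^{O(1)}$, built from threshold gates and $\mathrm{Reach}_G$ gates, that takes edge weights in $\{0,\dots,2^N-1\}\cup\{\infty\}$ and outputs all distances in $G$. The constants depend only on $w$.*

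We first make the standard perturbation that breaks ties. Number the edges $e_0,\dots,e_{M-1}$. Discard those of infinite weight, and replace each remaining weight $\ell(e_i)$ by $2^M\ell(e_i)+2^i$. The low $M$ bits of the weight of a set of edges now list its members, and the high bits give its original weight. In particular, distinct sets of edges have distinct weights.

So in any subgraph $H$, the shortest path between two vertices is unique if it exists. We call it a *geodesic* of $H$. Three facts follow.

- A subpath of a geodesic is a geodesic.
- Two geodesics that meet in two layers coincide between those layers.
- The edges of a geodesic can be read from its weight.

**Definition 3.** A *$k$-frame* consists of a subgraph $H$ and layer numbers $t_0<\dots<t_m$, called *checkpoints*, such that each set $U_j=V(H)\cap V_{t_j}$ has at most $k$ elements. *Block $j$* consists of the layers $t_{j-1},\dots,t_j$.

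In a frame, geodesics and distances refer to $H$. For $a\le b$, let $D[a,b]$ be the matrix of distances from $U_a$ to $U_b$, and put $D_j=D[j-1,j]$. Then $D[a,c]=D[a,b]\otimes D[b,c]$ for $a\le b\le c$. A geodesic *crosses* $[a,b]$ if it leads from $U_a$ to $U_b$.

A *linkage* in block $j$ is a set of $k$ vertex-disjoint geodesics crossing $[j-1,j]$. Let $L_j$ be the linkage of least total weight, or the empty set if there is no linkage. A path *follows* $L_j$ if its restriction to block $j$ belongs to $L_j$.

Call an interval $[a,b]$ with $a<b$ *full* if each of $U_a,\dots,U_b$ has exactly $k$ vertices, and each of these vertices lies on a geodesic crossing $[a,b]$. If $[a,b]$ is full, then so is every $[a',b']$ with $a\le a'<b'\le b$.

The next lemma says that on a full interval the locally optimal choices $L_j$ are correct with only a constant number of exceptions.

**Lemma 4.** *Let $k\ge1$ and $K=k^4\cdot k!$. If $[a,b]$ is full, then every geodesic crossing $[a,b]$ follows $L_j$ in all but at most $K$ of its blocks $j$.*

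**Proof.** Let $\mathcal P$ be the set of geodesics crossing $[a,b]$, so that $|\mathcal P|\le k^2$. Call a block *irregular* if two members of $\mathcal P$ meet in some, but not all, of its layers. The layers in which two geodesics meet form an interval, so each pair makes at most two blocks irregular. Hence fewer than $k^4$ blocks are irregular, and the other blocks form at most $k^4$ maximal runs of consecutive blocks.

Fix a run. Any two members of $\mathcal P$ either coincide throughout the run or are disjoint throughout it. Since they cover the $k$ vertices at each checkpoint, their restrictions to the run are exactly $k$ disjoint geodesics $Q_1,\dots,Q_k$. These induce a linkage $\Lambda_j$ in each block $j$ of the run.

Call $j$ *exceptional* if $L_j\ne\Lambda_j$. In that case $L_j$ is a strictly lighter linkage. It determines a permutation $\sigma_j$: the path of $L_j$ that starts on $Q_i$ ends on $Q_{\sigma_j(i)}$.

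Suppose that the run has $k!$ exceptional blocks. List their permutations in order. Among the $k!+1$ prefix products, including the empty one, two are equal. So some nonempty consecutive part of the list has the identity as its product. Use $L_j$ in the blocks belonging to that part, and $\Lambda_j$ in all other blocks of the run. We obtain $k$ paths in $H$, the $i$th of which has the same endpoints as $Q_i$. Their total weight is less than that of $Q_1,\dots,Q_k$. This is impossible, because each $Q_i$ is a shortest path.

Thus each run has at most $k!-1$ exceptional blocks. A member of $\mathcal P$ follows $L_j$ in every block that is neither irregular nor exceptional. The number of remaining blocks is at most $k^4+k^4(k!-1)=K$. ∎

**Lemma 5.** *For each $k\le w$ there is a circuit of the kind described in Theorem 3 that computes $D[0,m]$ for any $k$-frame, given the checkpoints, the sets $U_j$ and the matrices $D_1,\dots,D_m$.*

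**Proof.** The circuit is not given $H$. Its input has a flag for each layer of $G$, a flag for each vertex, and a numerical field for each pair of vertices. In this format the checkpoints may depend on the input, and the successor of a checkpoint can be found in AC⁰.

We use induction on $k$. For $k=0$ the answer is the empty matrix. For $k\ge1$ there are five steps.

*Step 1: find the linkages.* Block $j$ has at most $k!$ candidate linkages. Their edges and weights can be read from $D_j$, so we can test disjointness and find every $L_j$ in parallel. Let $F$ be the set of all edges of the $L_j$. It forms a union of vertex-disjoint paths. We apply $\mathrm{Reach}_G$ to $F$.

*Step 2: estimate the distances.* We define two matrices indexed by $\bigcup_j U_j$.

Let $R(u,v)$ be the weight of the path from $u$ to $v$ in $F$, or $\infty$ if there is none. When the path exists, its weight is the sum of $D_j(p,q)$ over those members of the $L_j$, with endpoints $p$ and $q$, for which $u$ reaches $p$ and $q$ reaches $v$ in $F$. So $R$ is computed by iterated addition.

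Let $J(u,v)=D_j(u,v)$ for $u\in U_{j-1}$ and $v\in U_j$. Put $J(u,u)=0$, and let all other entries of $J$ be $\infty$. With $K$ as in Lemma 4, compute
$$E=R\otimes(J\otimes R)^{\otimes K}.$$
Write $E[a,b]$ for the submatrix indexed by $U_a\times U_b$.

Every finite entry of $E$ is the weight of a path in $H$ between the corresponding vertices. Conversely, a path that follows $L_j$ in all but at most $K$ blocks, and is a geodesic in each block, is among those considered. By Lemma 4,
$$E[a,b]=D[a,b]\quad\text{whenever $[a,b]$ is full.}\tag{$*$}$$
Also $E[a,a]=D[a,a]$ for every $a$.

*Step 3: check the estimates.* Call $[a,b]$ *good* if $E[a',b']=D[a',b']$ whenever $a\le a'\le b'\le b$. By induction on $b'-a'$, this is equivalent to
$$E[a',b']=E[a',b'-1]\otimes D_{b'}\quad\text{for all } a\le a'<b'\le b.$$
We can therefore recognize all good intervals in parallel. By $(*)$, every full interval is good.

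*Step 4: mark useless vertices.* For each $a<b$ such that $[a,b-1]$ is good, compute $D[a,b]=E[a,b-1]\otimes D_b$. This reveals all geodesics crossing $[a,b]$. Mark every vertex of $U_a\cup\dots\cup U_b$ that lies on none of them. Let $U'_j$ be the set of vertices of $U_j$ that are not marked for any interval. Call $j$ *thin* if $|U'_j|<k$.

We need two observations.

(i) *A geodesic crossing $[0,m]$ contains no marked vertex.* Indeed, its restriction to any interval $[a,b]$ is a geodesic crossing $[a,b]$.

(ii) *An interval with no thin index is good.* Otherwise take a minimal subinterval $[a,b]$ of it that is not good. Then $a<b$ and $[a,b-1]$ is good, so $[a,b]$ was examined in this step. Each of its checkpoints has $k$ vertices, none of them marked. Hence $[a,b]$ is full, and therefore good, a contradiction.

*Step 5: recurse.* If no index is thin, output $E[0,m]$, which is correct by (ii). Otherwise let $s_0<\dots<s_p$ be the thin indices.

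Whenever no thin index lies strictly between $a$ and $b$, we can compute $D[a,b]$. This is immediate if $b\le a+1$. If $b>a+1$, then (ii) gives
$$D[a,b]=D_{a+1}\otimes E[a+1,b-1]\otimes D_b.$$
In particular we know $D[0,s_0]$, $D[s_p,m]$ and every $D[s_{i-1},s_i]$.

Let $H'$ be $H$ with the marked vertices deleted. With the checkpoints $t_{s_0},\dots,t_{s_p}$, it forms a $(k-1)$-frame. Marked vertices occur only at thin checkpoints. So the block matrices of this frame are the matrices $D[s_{i-1},s_i]$, restricted to unmarked vertices. By induction we obtain the matrix $D'$ of distances in $H'$ from $U'_{s_0}$ to $U'_{s_p}$. We output
$$D[0,s_0]\otimes D'\otimes D[s_p,m],$$
where the inner indices range over $U'_{s_0}$ and $U'_{s_p}$. Every finite entry of this product is the weight of a path in $H$. By (i), every geodesic crossing $[0,m]$ is among the paths considered. So the product is $D[0,m]$.

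All finite numbers involved have $O(N+M)$ bits. Apart from one $\mathrm{Reach}_G$ gate and one recursive call, the five steps use a constant number of rounds of additions, comparisons and quantifications over polynomially many indices. The recursion has depth at most $w$, which gives the required bounds. ∎

**Proof of Theorem 3.** For each pair of layers, apply Lemma 5 with $k=w$. Take $H$ to consist of all vertices and all edges of finite weight. Take as checkpoints these two layers and all layers between them. The matrices $D_j$ are then the edge weights. Finally, remove the low $M$ bits of each answer. ∎

The topology of the graph enters only through the next lemma.

**Lemma 6.** *For layered digraphs $G_n$ of constant width and polynomial size, $\mathrm{Reach}_{G_n}$ is in NC¹. If the genus is polylogarithmic, it is in TC⁰.*

**Proof.** Let $w$ be the width. Introduce a variable $y_e$ for each edge and a variable $z_u$ for each vertex. Form the gates
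$$a_e=o_p\wedge y_e\quad\text{for }e=(p,u),\qquad o_u=z_u\vee\bigvee_{e\text{ enters }u}a_e.$$
For $u\in V_i$, put $o_u$ in layer $2i+1$. Put every other gate one layer before the gate that reads it. The resulting circuit has width at most $w^2+w$. If $y$ describes $F$ and $z$ selects a single vertex $u$, then $o_v$ is true exactly when $u$ reaches $v$ in $F$.

Constant width gives the NC¹ bound [6]. The graph of the circuit arises from $G_n$ by subdividing edges and attaching vertices of degree one, so it has the same genus. Theorem 1 therefore puts each $o_v$ in ACC⁰ ⊆ TC⁰. Here we discard the layers after $o_v$, and add unused variables so that the input length increases with $n$. The bounds on depth and size can be taken independent of $v$. Otherwise, choosing the worst $v$ for each $n$ would give a family contradicting Theorem 1. ∎

Together with Theorem 3, this gives the following.

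**Corollary 7.** *For layered digraphs of constant width and polynomial size, with nonnegative binary weights as input, all distances can be computed in NC¹. If the genus is polylogarithmic, they can be computed in TC⁰.*

In particular, the min-plus product of $n$ matrices of constant dimension with $n$-bit entries is in NC¹.

**Proof that (3) implies (1) in Theorem 2.** Given $x$, we put weights on the edges of the circuit. Edges entering OR gates get weight $0$. For each AND gate choose a *main* predecessor, taking the one that is not an input gate if there is one. All the other predecessors are input gates. If they are all true, the edge from the main predecessor gets their number as its weight. If not, it gets weight $\infty$. The other edges entering the AND gate get weight $\infty$.

These weights are computable in AC⁰. By induction on the layers,
$$\pi_g(x)=1+\min\{\operatorname{dist}(u,g): u\text{ is a true input gate}\}.$$
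By Corollary 7, we can compute and compare $\pi_{yes}(x)$ and $\pi_{no}(x)$ in TC⁰. ∎

## 4. Two Ways to Reach NC¹

Theorem 2 restricts both the genus and the AND gates. We now show that dropping either restriction gives all of NC¹.

**Theorem 8.** *Skew circuits of constant width and polynomial size accept, by shortest proof, exactly the languages in NC¹. Circuits of thickness two suffice.*

**Proof.** The upper bound is the argument just given, with the NC¹ part of Corollary 7.

For the converse, take a deterministic branching program of width five and polynomial length, with one accepting and one rejecting sink [6]. Form the circuit of Lemma 6 for its graph, and replace each $y_e$ by the literal tested on $e$. Replace $z_u$ by $x_1\vee\neg x_1$ at the start node, and by $x_1\wedge\neg x_1$ at the other nodes. Let *yes* and *no* be the gates of the two sinks.

The circuit is skew, and on each input exactly the correct output gate has a proof. The edges entering AND gates form a forest, and so do the edges entering OR gates. Hence the thickness is at most two. ∎

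The next proof computes a value, uses it, and then undoes the computation, in the manner of Barrington [6] and Ben-Or and Cleve [10].

**Theorem 9.** *If skewness is not required, every language in NC¹ is accepted by shortest proof by upward planar circuits of constant width and polynomial size.*

**Proof.** We maintain an upper and a lower gate, with proof lengths $\alpha$ and $\beta$, and regard $t=\alpha-\beta$ as a register. Two operations are available in constant width.

(a) *Add $c$ or $c\lambda$ to $t$, for an integer $c$ and a literal $\lambda$.* This is done by attaching modules of total length $O(|c|+1)$ to the two gates.

(b) *Add $\min(t,a+\delta)-\min(t,a)$ to $t$, for integers $a,\delta\ge0$.* First compute $\mu=\min(\alpha,\beta+a+\delta)$ between the two gates. Then compute $\nu=\min(\mu,\beta+a)=\min(\alpha,\beta+a)$ between $\mu$ and the lower gate. The four values now appear in the order $\alpha,\mu,\nu,\beta$. Two AND gates produce $\alpha+\mu$ and $\beta+\nu$ without a crossing. The length is $O(a+\delta+1)$.

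Operation (b) leaves $t$ unchanged if $t\le a$, and adds $\delta$ if $t\ge a+\delta$.

Let $\varphi$ be a formula of depth $h$ with binary AND and OR gates and literals at the leaves. We claim that for all integers $B\ge1$ and $|\delta|\le B$, some circuit of length $O(32^hB)$ made of these operations adds $\delta\varphi(x)$ to $t$ whenever $|t|\le B$.

For a literal, use (a). If $\delta<0$, add $|\delta|\cdot\neg\varphi$ and then add $\delta$. By De Morgan's laws $\neg\varphi$ has the same depth, so it remains to treat $\delta\ge0$. Let $\varphi_1$ and $\varphi_2$ be the two subformulas, and proceed as follows.

1. Add $3B\varphi_1$ and $3B\varphi_2$.
2. Apply (b), with $a=B$ if the top gate is OR and $a=4B$ if it is AND.
3. Subtract $3B\varphi_1$ and $3B\varphi_2$.

After the first step, $t$ is within $B$ of $3B(\varphi_1+\varphi_2)$. So the second step adds exactly $\delta\varphi$. Throughout the three steps $|t|\le8B$ before and after each call, so the four recursive calls may use the bound $8B$. The claim follows.

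Start with $\alpha=\beta=1$, take $B=\delta=1$ and $h=O(\log n)$, and let *yes* be the lower gate and *no* the upper one. At the end $t=\varphi(x)$, so $\beta<\alpha$ exactly when $\varphi(x)=1$. ∎

## 5. The Graph Alone Does Not Characterize TC⁰

One might hope to keep ordinary acceptance and find a better graph parameter. Call a set $\mathcal C$ of circuits *structural* if membership does not depend on which literals label the input gates. Every condition on the graph and the gate types defines such a set.

**Theorem 10.** *Suppose that $\mathcal C$ is structural, and that the constant-width polynomial-size families from $\mathcal C$ accept exactly TC⁰ with ordinary acceptance. Then at least one of the following holds.*

1. *For some fixed $m$, Majority has constant-depth circuits of size $2^{n^{o(1)}}$ with AND, OR, NOT and MOD$_m$ gates.*
2. *Every language in NC¹ agrees with some language in TC⁰ on infinitely many input lengths.*

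We use three known results.

- **Simon [18].** Given a homomorphism from words to a finite semigroup, every nonempty word has a factorization tree whose height is bounded in terms of the semigroup alone. The leaves are the letters. Each internal node either has two children, or has children that all have the same idempotent image.
- **Barrington and Thérien [9].** If all groups in a finite semigroup are solvable, then iterated multiplication in it is in ACC⁰.
- **Barrington [6].** Every nonsolvable finite group, with identity $e$, has an element $\gamma\ne e$ with the following property. Each language in NC¹ has polynomial-length programs over the group whose product is $\gamma$ on members and $e$ on nonmembers. An instruction $(x_j,g_0,g_1)$ of a program contributes $g_{x_j}$ to the product.

**Proof.** Let $C_n\in\mathcal C$ be polynomial-size circuits of width $w$ for Majority. Relabel the input gates of $C_n$ with distinct variables $y_1,\dots,y_N$, in order of layers. Fixing $y_1,\dots,y_i$ leaves one of at most $W=4^w$ subfunctions. This is because the subfunction is determined by the values in one layer and of some inputs in the next. Number these subfunctions consecutively from $1$, and call them the *states* at time $i$.

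Each value of $y_i$ maps states at time $i-1$ to states at time $i$. Extend this to a map on $\{1,\dots,W\}$ by treating unused numbers like the number $1$. For an interval $I$ of positions, let $S(I)$ be the set of composite maps induced by the assignments to its variables. Concatenating intervals multiplies these sets, so Simon's theorem gives a factorization tree of constant height for the positions $1,\dots,N$.

An idempotent set $S=SS$ is a semigroup of maps. Call a node *hard* if its children share an idempotent set that contains a nonsolvable group. Let $k(n)$ be the largest number of children of a hard node, or $1$ if there is no such node.

We can evaluate $C_n$ by computing the induced maps from the leaves upward. A node that is not hard requires a product of two maps, or a product in a semigroup whose groups are solvable. Both are in ACC⁰, and one modulus serves for the finitely many semigroups that can occur. At a hard node we use disjunctive normal form, of size $2^{O(k(n))}$. If $k(n)=n^{o(1)}$, this gives (1).

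Otherwise $k(n)\ge n^\varepsilon$ for some $\varepsilon>0$ and infinitely many $n$. For such an $n$, take a hard node with $k(n)$ children. Let $I$ be its interval, and take $e$ and $\gamma$ in its nonsolvable group as above. There is a number $q$ with $e(q)\ne\gamma(q)$. Both maps belong to $S(I)$ and so treat unused numbers like $1$. We may therefore take $q$ to be a state at the start of $I$, and then $e(q)$ and $\gamma(q)$ are distinct states at the end of $I$. Fix the variables before $I$ so that $q$ is reached. Fix those after $I$ so that these two states give different outputs.

Each child can now execute any instruction $(x_j,g_0,g_1)$. Choose assignments to its variables that induce $g_0$ and $g_1$, and label each of its input gates by $0$, $1$, $x_j$ or $\neg x_j$ accordingly. Children that are not needed are set to induce $e$.

Let $A\in$ NC¹. Using the program for $A$ or for its complement, we obtain a relabeling of $C_n$ that decides $A$ on inputs of length $\lfloor n^{\varepsilon'}\rfloor$. Here $\varepsilon'>0$ does not depend on $n$. One extra variable, to be fixed to $1$, supplies the constants. These circuits belong to $\mathcal C$ and have size polynomial in their input length. Complete them to a family by using the Majority circuits at all other lengths. By hypothesis this family accepts a language in TC⁰, and fixing the extra variable gives (2). ∎

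## 6. Discussion

The characterizations of ACC⁰ and TC⁰ now involve the same planar skew circuits. Asking whether a proof exists gives the first class, and asking for the shortest proof gives the second. Theorem 3 explains the connection: in constant width, passing from reachability to distance costs only threshold gates. Lemma 4 also indicates why minimizing is easier than counting. Optimal paths can depart from the locally optimal linkages only boundedly often, whereas a count depends on all paths.

The use of two output gates is not essential. One may instead use a single output and accept when its shortest proof has even length. The upper bound is unchanged, since we compute that length. For the lower bound, feed a module for $\min(2f,2f'+1)$ from $x_1\vee\neg x_1$, with $f-f'$ as in the proof of Theorem 2.

Several questions remain. The depth of our threshold circuits grows with the width, and we do not know the exact relation between the two. For reachability in grids, the corresponding relation is known [7]. We have proved only a lower bound on the power of the circuits in Theorem 9; without planarity, evaluating constant-width min-plus circuits is P-complete [4]. Finally, our characterization is nonuniform, as Theorem 1 is, and we leave its uniform counterpart open.

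## References

[1] M. Agrawal, E. Allender, S. Datta. On TC⁰, AC⁰, and arithmetic circuits. *J. Comput. Syst. Sci.* 60, 2000.

[2] E. Allender, A. Ambainis, D. A. M. Barrington, S. Datta, H. LêThanh. Bounded depth arithmetic circuits: counting and closure. ICALP 1999; ECCC TR99-012.

[3] E. Allender, S. Datta, A. Karnaukhov, G. Pochuev, S. Roy, A. Shekhovstov. Topology inside NC¹. arXiv:2609.11822, 2026.

[4] E. Allender, A. Krebs, P. McKenzie. Better complexity bounds for cost register automata. MFCS 2017.

[5] E. Allender, I. Mertz. Complexity of regular functions. *J. Comput. Syst. Sci.* 104, 2019.

[6] D. A. Barrington. Bounded-width polynomial-size branching programs recognize exactly those languages in NC¹. *J. Comput. Syst. Sci.* 38, 1989.

[7] D. A. M. Barrington, C.-J. Lu, P. B. Miltersen, S. Skyum. Searching constant width mazes captures the AC⁰ hierarchy. STACS 1998.

[8] D. A. M. Barrington, C.-J. Lu, P. B. Miltersen, S. Skyum. On monotone planar circuits. CCC 1999.

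[9] D. A. M. Barrington, D. Thérien. Finite monoids and the fine structure of NC¹. *J. ACM* 35, 1988.

[10] M. Ben-Or, R. Cleve. Computing algebraic formulas using a constant number of registers. *SIAM J. Comput.* 21, 1992.

[11] A. K. Chandra, L. Stockmeyer, U. Vishkin. Constant depth reducibility. *SIAM J. Comput.* 13, 1984.

[12] K. A. Hansen. Constant width planar computation characterizes ACC⁰. *Theory Comput. Syst.* 39, 2006.

[13] K. A. Hansen, M. Koucký. A new characterization of ACC⁰ and probabilistic CC⁰. *Comput. Complexity* 19, 2010.

[14] Z. Izhakian, G. Merlet. Semigroup identities of tropical matrices through matrix ranks. arXiv:1806.11028, 2018.

[15] S. Maleki, M. Musuvathi, T. Mytkowicz. Parallelizing dynamic programming through rank convergence. PPoPP 2014.

[16] M. Mahajan, N. Saurabh, K. Sreenivasaiah. Counting paths in planar width 2 branching programs. CATS 2012.

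[17] Y. Shitov. A semigroup identity for tropical 3×3 matrices. *Ars Math. Contemp.* 14, 2018.

[18] I. Simon. Factorization forests of finite height. *Theoret. Comput. Sci.* 72, 1990.
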